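# Classification of pseudosymmetric manifolds and of pseudosymmetric perfect fluid spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify locally the manifolds that are pseudosymmetric in the sense of Chaki, in every dimension $n\ge3$ and every signature. They form six families, which include the quadrics of flat space and the orbit spaces of its Killing fields. Next, we determine the pseudosymmetric generalized Robertson–Walker spacetimes and decide, for $n\ge4$, exactly which of them are perfect fluids. This corrects a theorem of Zhao, De, Ünal and De. Finally, we list the pseudosymmetric perfect fluid spacetimes and give examples.

*Key words:* pseudosymmetric manifolds, perfect fluid spacetimes, GRW spacetimes, quadrics.

## 1. Introduction

A *generalized Robertson–Walker (GRW) spacetime* is a product $I\times F$ with metric $g=-dt^2+f(t)^2g_F$, where $I$ is an open interval, $f>0$, and $(F,g_F)$ is a connected Riemannian manifold. It is a Robertson–Walker spacetime when $F$ has constant curvature. We shall use the following criterion.

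**Theorem A** [9]. *A Lorentzian manifold of dimension $n\ge3$ is locally GRW if and only if it has locally a unit timelike Ricci eigenvector $u$ with $u_{i,j}=\varphi(g_{ij}+u_iu_j)$.*

A spacetime is a *perfect fluid* if its Ricci tensor is nowhere zero and
$$R_{ij}=\alpha g_{ij}+\beta u_iu_j,\qquad u^iu_i=-1. \tag{1.1}$$

Following Sen and Chaki [15] and Chaki [3], we call a connected non-flat semi-Riemannian manifold *pseudosymmetric* if
$$R_{hijk,l}=2v_lR_{hijk}+v_hR_{lijk}+v_iR_{hljk}+v_jR_{hilk}+v_kR_{hijl} \tag{1.2}$$
for a smooth 1-form $v\not\equiv0$. This notion differs from Deszcz's. It includes the recurrent spaces studied by Walker [18] (see [14]). The weak symmetry condition of Tamássy and Binh reduces to (1.2), as Ewert-Krzemieniewski showed (see [6], [16]). The Riemannian examples belong to the $\mathfrak P$-spaces of Berndt and Vanhecke [2].

The earlier structure results for (1.2) and related conditions that we know assume more, such as conformal flatness [4], [7] or a concircular associated vector [14]. For GRW spacetimes the following is stated in [19] and quoted in [5].

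**Statement B** [19, Theorem 1.1]. *Pseudosymmetric GRW spacetimes are perfect fluids.*

We solve (1.2) with no additional hypothesis. Below, $\mathbb E^{n+1}$ is a flat space of some signature, $\eta$ is a constant nondegenerate symmetric matrix, and $|X|=|\langle X,X\rangle|^{1/2}$.

**Theorem 1.1.** *Let $(M,g)$ be pseudosymmetric, of dimension $n\ge3$ and any signature. Every point has a neighbourhood on which $v=-dw/w$ with $w>0$, and one of the following holds.*

**(I)** *$g$ is induced on a quadric $P=0$ of $\mathbb E^{n+1}$, and $w=|\operatorname{grad}P|$.*

**(II)** *$g$ is the quotient metric on a local orbit space of a non-null Killing field $\Xi$ of $\mathbb E^{n+1}$, and $w=|\Xi|$.*

**(III)** *$g=\eta_{ij}dx^idx^j\pm w^2dt^2$, where $w^2$ is a polynomial in $x$ of degree at most two.*

**(IV)** *$g=\eta_{ab}dx^adx^b+2w^2dt\,dz+Q_{ab}x^ax^bdt^2$, where $Q$ is constant and symmetric, $w=w_0(t)+w_a(t)x^a$, and for some function $\tau(t)$*
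$$w^aw_a=\mathrm{const},\qquad \ddot w_a=Q_{ab}w^b+\tau w_a,\qquad \ddot w_0=\tau w_0 .$$

**(V)** *$g=w^2g_0$, where $g_0$ is locally symmetric, $w\nabla^0d(1/w)$ is $\nabla^0$-parallel, and $g_0(v,v)$ is constant.*

**(VI)** *There are $n-2$ pointwise independent vector fields with $\nabla\zeta_i=a_i\,\mathrm{Id}$, the $a_i$ being constants.*

*Conversely, the metrics (I)–(V) satisfy (1.2) with $v=-dw/w$, and the metrics (VI) satisfy (1.2) for some $v$ wherever $R\ne0$.*

The equations for $w_a$ in (IV) are those of C. Neumann's oscillator on a sphere. Types (V) and (VI) are described invariantly, and Remark 4.1 makes them explicit when the nullity of $R$ is nondegenerate.

Write $G_F$ for the curvature tensor of constant curvature $1$ built from $g_F$.

**Theorem 1.2.** *A GRW spacetime of dimension $n\ge3$ is pseudosymmetric if and only if one of the following holds.*

**(a)** *$f''$ is nowhere zero, $F$ has constant curvature $k$, and there are constants $c,e\neq0$ with*
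$$\frac{f'^2+k}{f^2}=\frac1{c+ef^2}.$$
*Here $v=-\frac12d\log|c+ef^2|$.*

**(b)** *$f'=a$ is constant, the tensor $R_F+a^2G_F\not\equiv0$ satisfies (1.2) on $F$ with some 1-form $\phi$, and $v=\phi-df/f\not\equiv0$.*

*For $n\ge4$, such a spacetime is a perfect fluid exactly in case (a), and in case (b) when $a\ne0$ and $F$ is a locally symmetric Einstein space with $\mathrm{Ric}_F\ne-(n-2)a^2g_F$.*

Thus Statement B is false as it stands; see Remark 5.1 and Example 7.1. We can also drop the GRW hypothesis.

**Theorem 1.3.** *Let $M$ be a pseudosymmetric perfect fluid spacetime, $n\ge4$. Near each point of a dense open subset of $\{v\ne0\}$, the metric is one of the following.*

**(A)** *A GRW perfect fluid from Theorem 1.2.*

**(B)** *$dy_1^2+\dots+dy_l^2+dr^2+r^2(-dt^2+g_\Sigma)$, where $l\ge0$ and $\Sigma$ is a Riemannian locally symmetric space of dimension $m\geq2$ with $\mathrm{Ric}_\Sigma=m\,g_\Sigma$.*

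**(C)** *With $a_2\ne0$ and $g_k$ of constant curvature $k=\pm1$,*
$$-(a_1+a_2r^2)\,dt^2+\frac{(n-3)a_1+(n-2)a_2r^2}{(n-3)\,k\,(a_1+a_2r^2)}\,dr^2+r^2g_k ,$$
*on an interval where $\partial_t$ is timelike and $\partial_r$ is spacelike.*

*Conversely, (B) and (C) are pseudosymmetric perfect fluids, and they are not GRW.*

The proofs start by reading (1.2) as parallelism for a projectively equivalent connection. Differentiating the resulting integrability condition is a classical device in the theory of geodesic mappings [17]. Here it yields one identity, (3.1), which determines the algebraic form of $R$.

## 2. A projective connection and the nullity

This section collects the basic identities. We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=g(R(X,Y)Z,W)$, and $V$ denotes the vector dual to $v$. Two elementary facts are needed.

- **(E1)** If $R(\zeta,y,y,z)=0$ for all $y,z$ in a subspace, then $R(\zeta,\cdot,\cdot,\cdot)$ is totally skew there, so it vanishes there by the Bianchi identity.
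- **(E2)** If linear maps $m,J$ satisfy $my\wedge Jy=0$ for all $y$, and $\operatorname{rank}J\ge2$, then $m$ is a multiple of $J$. (Compare the factors at $y_1$, $y_2$ and $y_1+y_2$.)

Equation (1.2) gives $(\nabla_xR)(x,y,z,x)=4v(x)R(x,y,z,x)$, and hence
$$(\nabla_x\mathrm{Ric})(x,x)=4v(x)\,\mathrm{Ric}(x,x). \tag{2.1}$$
Put
$$D_XY=\nabla_XY+v(X)Y+v(Y)X,\qquad A=\nabla v-v\otimes v .$$
Then (1.2) says that $DR=-2v\otimes R$ for the $(0,4)$-tensor $R$. In particular $R$ is nowhere zero. The curvature of $D$ is
$$R^D(X,Y)Z=R(X,Y)Z+dv(X,Y)Z+A(X,Z)Y-A(Y,Z)X. \tag{2.2}$$

**Lemma 2.1** (known, see [6]). *The form $v$ is closed.*

*Proof.* Evaluate $R^D(X,Y)\cdot R=-2dv(X,Y)R$ on $(X,Y,Y,X)$. The term $R(X,Y)$ of (2.2) contributes zero, being skew-adjoint. The other terms preserve the plane of $X,Y$ and have trace $3dv(X,Y)$ on it, so they contribute $-6\,dv(X,Y)R(X,Y,Y,X)$. Hence the polynomial $dv(X,Y)R(X,Y,Y,X)$ vanishes, and $dv=0$. ∎

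Locally write $v=-dw/w$. Then $A=-\nabla^2w/w$, and (1.2) is equivalent to
$$DK=0,\qquad K=w^{-2}R .$$
Set $C(X,Y,Z)=(D_XA)(Y,Z)$. For any positive function $w$, expansion and the Ricci identity give
$$C=-\frac{\nabla^3(w^2)}{2w^2},\qquad C(X,Y,Z)-C(Y,X,Z)=-R(X,Y,Z,V). \tag{2.3}$$
Differentiating (2.2) with the help of (1.2), we obtain
$$(D_WR^D)(X,Y)Z=R(X,Y,Z,W)V+R(X,Y,Z,V)W+C(W,X,Z)Y-C(W,Y,Z)X. \tag{2.4}$$

Let $N=\{\zeta:R(\cdot,\cdot)\zeta=0\}$ be the nullity.

**Lemma 2.2.**

1. *$N$ is $D$-parallel and $A(N,\cdot)=0$. Locally $N$ is spanned by fields with $\nabla\zeta=a\,\mathrm{Id}$, where $a=-v(\zeta)$ is constant.*
2. *Where $N\neq0$ is nondegenerate, locally $g=\eta+r^2g_F$, where $\eta$ is the flat metric of the leaves of $N$ and $r>0$ is an affine function on them.*
3. *For a metric $\eta+r^2g_F$ with $\eta$ flat and $r$ affine, $R=r^2\tilde R$, where $\tilde R=R_F-\eta(dr,dr)G_F$. If $\tilde R\not\equiv0$, then (1.2) holds if and only if $v=\phi-dr/r$, where $\tilde R$ satisfies (1.2) on $F$ with the 1-form $\phi$.*

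*Proof.* (1) $N$ is parallel because $K$ is, and its codimension is at least two. For $\zeta\in N$, the vector $R^D(X,Y)\zeta=A(X,\zeta)Y-A(Y,\zeta)X$ lies in $N$. This forces $A(\cdot,\zeta)=0$, so $D$ is flat on $N$. If $w\zeta$ is a $D$-parallel section, then $\nabla_X\zeta=-v(\zeta)X$ and $X(v(\zeta))=A(X,\zeta)=0$.

(2) The leaves of $N$ are totally geodesic and flat. For $X,Y\perp N$ we have $g(\nabla_XY,\zeta)=-a\,g(X,Y)$ and $\nabla_X\zeta\perp N$. So $N^\perp$ is integrable, with umbilical leaves of parallel mean curvature. Such a pair of foliations is locally a warped product [13]. Since $R(X,\zeta)\zeta'=-\nabla^2r(\zeta,\zeta')X/r$, the function $r$ is affine.

(3) The formula for $R$ is standard [12]. For $\zeta$ tangent to the base and $X,Y,Z,W$ tangent to $F$, the only components of $\nabla R$ are
$$\nabla_\zeta R=-2\frac{\zeta r}{r}R,\qquad (\nabla_WR)(X,Y,Z,\zeta)=-\frac{\zeta r}{r}R(X,Y,Z,W),\qquad r^2\nabla^F\tilde R .$$
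Compare these with (1.2), using $dv=0$. ∎

## 3. The curvature tensor of a pseudosymmetric manifold

In this section we find the algebraic form of $K$. Let $\epsilon=\pm1$.

**Proposition 3.1.** *Either $V\in N$ and $C=0$ throughout $M$, or $K(x,y,y,x)$ has one of the following forms at all points:*

1. *$\epsilon\,(h(x,x)h(y,y)-h(x,y)^2)$, with $h$ symmetric of rank at least $3$;*
2. *$3\epsilon\,\omega(x,y)^2$, with $\omega$ a 2-form;*
3. *$h(b(x)y-b(y)x,\ b(x)y-b(y)x)$, with $b$ a nonzero covector and $h$ a symmetric form of rank at least $2$ on $\ker b$.*

*Proof.* Put $J_x(y,z)=R(x,y,z,x)$ and $\lambda_x(Y)=J_x(Y,V)+C(x,x,Y)$. Since $K$ is parallel, $R^D(X,Y)$ and its $D$-derivatives annihilate $K$. Hence $E=(D_xR^D)(x,Y)$ satisfies
$$R(Ex,y,y,x)+R(x,Ey,y,x)=0.$$
By (2.4), $Ex=\lambda_x(x)Y-\lambda_x(Y)x$, and $Ey\equiv J_x(Y,y)V+C(x,x,y)Y$ modulo $x$. Therefore
$$\lambda_x(x)\,R(Y,y,y,x)=\lambda_x(Y)J_x(y,y)-\lambda_x(y)J_x(Y,y). \tag{3.1}$$
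Fix a point. There are three cases.

*Case 1: $\lambda_x=0$ for all $x$.* Then $C(x,x,Y)=-J_x(Y,V)$ and $C(x,x,x)=0$. Polarizing gives $C(Y,x,x)=2J_x(Y,V)$. Equation (2.3) now reads $-3J_x(Y,V)=J_x(Y,V)$. So $C=0$, and $V\in N$ by (E1).

*Case 2: $\lambda\not\equiv0$ but $\lambda_x(x)\equiv0$.* When $\lambda_x\neq0$, equation (3.1) gives $\ker\lambda_x\subset\ker J_x$. By density, $\operatorname{rank}J_x\le1$ for all $x$. Choose $y_0$ with $J_{y_0}=\epsilon\,m\otimes m\ne0$. Then
$$\epsilon\,m(x)^2J_x(y,y)=J_x(y_0,y_0)J_x(y,y)=J_x(y,y_0)^2 .$$
So $m(x)$ divides the polynomial $J_x(y,y_0)$, and $J_x(y,y)$ is $\epsilon$ times the square of a bilinear form. This form vanishes for $y=x$, so it is skew. We obtain form 2.

*Case 3: $\lambda_x(x)\not\equiv0$.* Choose $x$ with $\lambda_x(x)\ne0$ and $J=J_x\neq0$. Put $b=\lambda_x/\lambda_x(x)$ and $\mathcal H=\ker b$. By (3.1) and (E1), $R(x,\cdot,\cdot,\cdot)$ vanishes on $\mathcal H$.

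Differentiate (3.1) with respect to $x$ in a direction $z\in\mathcal H$, keeping $y,Y\in\mathcal H$ fixed. This gives a bilinear form $m$ on $\mathcal H$ with
$$R(Y,y,y,z)=m(z,Y)J(y,y)-m(z,y)J(Y,y).$$
Taking $z=y$ shows that $m(y,\cdot)\wedge J(y,\cdot)=0$. If $J$ has rank one, $J=\pm j\otimes j$, then $m=m'\otimes j$ and $R$ vanishes on $\mathcal H$. In that case $R(Y,Z,Z,Y)=\pm(b\wedge j)(Y,Z)^2$, which is form 2.

Otherwise $m=\tau J$ by (E2), and for arbitrary $Y,Z$,
$$R(Y,Z,Z,Y)=J\big(b(Y)Z-b(Z)Y,\ b(Y)Z-b(Z)Y\big)+\tau\big(J(Y,Y)J(Z,Z)-J(Y,Z)^2\big).$$
For $\tau=0$ this is form 3. For $\tau\ne0$ it is form 1, with $h$ proportional to $J+\tau^{-1}b\otimes b$.

If Case 2 or 3 occurs at one point, $D$-parallel transport carries the form of $K$ to every point. ∎

The tensor $K$ determines $h$ in form 1 up to sign, by the classical Beez–Killing lemma. It also determines $\omega$ up to sign. In form 3 it determines the line $\mathbb Rb$, since $b$ is the only common factor of the 2-forms $K(X,Y,\cdot,\cdot)$. Hence $h$, $\omega$ and $\mathbb Rb$, respectively, are locally $D$-parallel.

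## 4. Classification of pseudosymmetric manifolds

*Proof of Theorem 1.1.* We treat the alternatives of Proposition 3.1 in turn, proving each converse along the way.

**Form 1 gives (I).** Put $\mathrm{II}=wh$ and $g(SX,Y)=\mathrm{II}(X,Y)$. Then $R(X,Y)Z=\epsilon(\mathrm{II}(Y,Z)SX-\mathrm{II}(X,Z)SY)$, and $Dh=0$ reads
$$(\nabla_X\mathrm{II})(Y,Z)=v(X)\mathrm{II}(Y,Z)+v(Y)\mathrm{II}(X,Z)+v(Z)\mathrm{II}(X,Y). \tag{4.1}$$
The Gauss and Codazzi equations hold. So $M$ is locally a hypersurface of $\mathbb E^{n+1}$ with normal $\nu$, where
$$\langle\nu,\nu\rangle=\epsilon,\qquad \hat\nabla_XY=\nabla_XY+\mathrm{II}(X,Y)\nu,\qquad \hat\nabla_X\nu=-\epsilon SX .$$
That (4.1) forces a quadric is a version of the Maschke–Pick–Berwald theorem (cf. [11]). We give a direct argument.

Let $B=A+\epsilon\,\mathrm{II}(S\cdot,\cdot)$. The maps $R^D(X,Y)$ and $Z\mapsto \mathrm{II}(Y,Z)SX-\mathrm{II}(SX,Z)Y$ are $\mathrm{II}$-skew. By (2.2), so is $Z\mapsto B(X,Z)Y-B(Y,Z)X$. Hence $B=\tau\,\mathrm{II}$ by (E2). Define a symmetric form along $M$ by
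$$\mathcal P(X,Y)=-w\,\mathrm{II}(X,Y),\qquad \mathcal P(X,\nu)=Xw,\qquad \mathcal P(\nu,\nu)=-\tau w .$$
Equation (4.1) gives $(\hat\nabla_X\mathcal P)(Y,Z)=0$, and $B=\tau\,\mathrm{II}$ gives $(\hat\nabla_X\mathcal P)(Y,\nu)=0$. So $\hat\nabla\mathcal P=\gamma\otimes\nu^\flat\otimes\nu^\flat$ for a 1-form $\gamma$. Flatness of $\hat\nabla$ yields $\gamma(X)\mathrm{II}(Y,Z)=\gamma(Y)\mathrm{II}(X,Z)$, whence $\gamma=0$.

Thus $\mathcal P$ is constant, and $\hat\nabla_X(\epsilon w\nu^\flat)=\mathcal P(X,\cdot)$. Therefore $\epsilon w\nu^\flat=dP$ along $M$ for a polynomial $P$ with Hessian $\mathcal P$, and $P$ is constant on $M$.

Conversely, on a quadric the Hessian of $P$ has the first two components displayed above. Its constancy gives (4.1), and so $DK=0$.

**Form 2 with $\operatorname{rank}\omega\ge4$ gives (II).** Put $\Omega=w\omega=g(L\cdot,\cdot)$. Then
$$R(X,Y)Z=\epsilon\big(\Omega(Y,Z)LX-\Omega(X,Z)LY-2\Omega(X,Y)LZ\big). \tag{4.2}$$
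Let $B=A-\epsilon g(L^2\cdot,\cdot)$. The maps $R^D(X,Y)$, $L$ and $Z\mapsto\Omega(Y,Z)LX+\Omega(LX,Z)Y$ all annihilate $\Omega$. By (2.2), so does $Z\mapsto B(X,Z)Y-B(Y,Z)X$. This means that $\iota_XB\wedge\iota_Y\Omega=\iota_YB\wedge\iota_X\Omega$. Wedging with $\iota_X\Omega$ and using the rank, we get $\iota_XB\wedge\iota_X\Omega=0$. Contraction with $X$ gives $B(X,X)\,\iota_X\Omega=0$, so $B=0$.

Being parallel, $\omega$ is closed. On the local product $M\times\mathbb R$ take $\hat g=g+\epsilon w^2\theta^2$, where $\theta-dz$ is a 1-form on $M$ and $d\theta=2\omega$. With $U=\partial_z/w$ and horizontal lifts $X,Y,Z$,
$$\hat\nabla_XY=\nabla_XY-\Omega(X,Y)U,\quad \hat\nabla_XU=\epsilon LX,\quad \hat\nabla_UX=\epsilon LX-v(X)U,\quad \hat\nabla_UU=\epsilon V .$$
These give the usual Kaluza–Klein formulas
$$\hat R(X,Y,Y,X)=R(X,Y,Y,X)-3\epsilon\,\Omega(X,Y)^2,$$
$$\hat R(X,Y,Z,U)=\epsilon w(D_Z\omega)(X,Y),\qquad \hat R(X,U,U,Y)=\epsilon B(X,Y).$$
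So $\hat g$ is flat, and $\Xi=\partial_z$ is the required Killing field.

Conversely, a flat metric with a non-null Killing field has locally the form $\hat g$. The first two formulas then give $DK=0$. (For nondegenerate $\omega$, the connection $D$ is a symplectic connection of Ricci type. Compare the reduction in [1].)

**Form 2 with $\operatorname{rank}\omega=2$ gives (VI).** This is Lemma 2.2(1).

Conversely, assume (VI) and $R\ne0$. Then the $\zeta_i$ span $N$. Choose a 1-form $v_0$ with $v_0(\zeta_i)=-a_i$. Its connection $D$ preserves $N$, and hence preserves the line bundle of curvature tensors that vanish on $N$. So $\nabla R=\Pi(v_0)+\gamma\otimes R$ for some 1-form $\gamma$, where $\Pi(v)$ is the right side of (1.2).

For every 1-form $v_0$, the tensor $\Pi(v_0)$ satisfies the second Bianchi identity. Hence so does $\gamma\otimes R$, and this implies $\Pi(\gamma)=4\gamma\otimes R$ (cf. [14]). Thus (1.2) holds with $v=v_0+\gamma/4$.

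**Form 3 gives (III) or (IV).** Let $\mathcal H=\ker b$ and $b(T)=1$. Then $N=\ker h$.

We first show that $b$ can be chosen parallel. The endomorphism $E=R^D(X,Y)$ is trace-free, kills $N$, and satisfies $b\circ E=\mu b$ for some $\mu$. Since $E\cdot K=0$, the map $E+\mu$ is $h$-skew on $\mathcal H/N$. So $0=\operatorname{tr}E=\mu(1-\operatorname{rank}h)$, and $\mu=0$. We may therefore take $Db=0$, and then $b=dt$ and $Dh=0$.

The leaves $t=\mathrm{const}$ are totally geodesic and flat. Put $\xi=w^2b^\sharp$ and $s=b(\xi)$. For $Y,Z\in\mathcal H$ we have $R(T,Y)Z=h(Y,Z)\xi$. Applying $b$ to (2.2) gives
$$A(Y,Z)=s\,h(Y,Z)=\mathrm{Ric}(Y,Z). \tag{4.3}$$

Next, $b$ annihilates (2.4). Take $X=T$ and $Y\in\mathcal H$ there, and put $\rho=R(T,Y,Y,T)$. The choices $(W,Z)=(T,Y)$ and $(W,Z)=(Y,T)$ give
$$C(T,Y,Y)=2\rho\,b(V),\qquad C(Y,Y,T)=-\rho\,b(V).$$
By (2.3) their difference is $-\rho\,b(V)$. Hence $b(V)=0$, that is, $\xi w=0$. From $Db=0$ we also get
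$$\nabla_X\xi=w^2\big(b(X)V-v(X)b^\sharp\big).$$
So $\xi$ is a Killing field and $s$ is constant.

*Suppose $s\ne0$.* Normalize $s=\pm1$. The flow of $\xi$ gives $g=\eta+s\,w(x)^2dt^2$. By (4.3), $C$ vanishes on $\mathcal H$. By (2.3), $w^2$ is then a polynomial of degree at most two. This is (III).

Conversely, for a metric (III), $K$ has the shape of form 3 with $b=dt$ and $h=sA|_{\mathcal H}$. One has $D(dt)=0$ and $D_t\partial_i=0$. So $Dh=0$ by (2.3).

*Suppose $s=0$.* Then $\xi$ is null and $\mathcal H=\xi^\perp$. By (4.3), $w$ is affine on each leaf. The field $\ell=\xi/w$ satisfies $\nabla_X\ell=-b(X)\operatorname{grad}w$.

Take a null geodesic $\gamma$ through the given point, transversal to $\mathcal H$, and reparametrize it by $t$. Choose a frame $e_a$ of $\{\dot\gamma,\ell\}^\perp$ with $g(e_a,e_b)=\eta_{ab}$ and $g(\nabla_{\dot\gamma}e_a,e_b)=0$. Use the coordinates $\exp_{\gamma(t)}(y\ell+x^ae_a)$. The fields $\partial_y=\ell$ and $\partial_a$ are parallel along the leaves, and $w=w_0(t)+w_a(t)x^a$.

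For leaf indices $i,j,k$ we have $\partial_i\partial_jg_{tk}=R(\partial_i,\partial_t,\partial_j,\partial_k)=0$. The values and first derivatives along $\gamma$ then give $g_{ty}=w$ and $g_{ta}=-yw_a$. After the substitution $y=wz$ we have $\xi=\partial_z$ and
$$g=\eta_{ab}dx^adx^b+2w^2dt\,dz+H(t,x)\,dt^2. \tag{4.4}$$
Since $\gamma$ is a null geodesic, $H$ and $\partial_aH$ vanish at $x=0$.

Now consider any metric (4.4) with $w$ affine in $x$. Put $\chi=H/w^2$, and let subscripts on $w,H,\chi$ denote partial derivatives. Then
$$\nabla_a\partial_b=\nabla_z\partial_z=0,\quad \nabla_a\partial_z=\frac{w_a}{w}\partial_z,\quad \nabla_t\partial_z=-ww^a\partial_a,\quad \nabla_t\partial_a=\frac{w_a}{w}\partial_t+\frac{\chi_a}{2}\partial_z ,$$
and $dt(\nabla_t\partial_t)=2w_t/w$. It follows that $D(dt)=0$, and that $R(Y,Z)=0$ for $Y,Z\in\mathcal H$. Moreover $R(\partial_t,Y)Z=h(Y,Z)\partial_z$, where
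$$h_{zz}=w^aw_a,\qquad h_{za}=\partial_t\frac{w_a}{w},\qquad h_{ab}=-\frac1{2w}\,\partial_a\partial_b\frac Hw .$$
So $DK=0$ is equivalent to $Dh=0$. The only components of $Dh$ that do not vanish identically are
$$(D_ch)_{ab}=-\frac{H_{abc}}{2w^2},\qquad (D_th)_{ab}=-\frac1{2w}\,\partial_a\partial_b\frac{H_t}{w},$$
$$(D_th)_{zz}=4w^a\dot w_a,\qquad (D_th)_{za}=\partial_a\frac{w_{tt}-\frac12w^bH_b}{w}.$$
The vanishing of the first gives $H=Q_{ab}(t)x^ax^b$. The second makes $H_t/w$ affine in $x$. This function vanishes to second order at $x=0$, so $Q$ is constant. The last two give the equations in (IV). Read backwards, the same formulas prove the converse.

**The case $V\in N$, $C=0$ gives (V).** For any $w>0$ put $g_0=w^{-2}g$ and $\delta=g_0(v,v)$. With $\bar\wedge$ the Kulkarni–Nomizu product, the formulas for a conformal change are
$$\nabla^0=D-g\otimes V,\qquad w\nabla^0d(1/w)=A+\delta g_0,\qquad R_0=K-g_0\,\bar\wedge\,\big(A+\tfrac\delta2g_0\big).$$
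Also $d\delta=2w^2A(V,\cdot)$. Note that $\nabla^0$ and $D$ agree on covariant tensors that vanish whenever one argument is $V$.

If $V\in N$ and $C=0$, then $A(V,\cdot)=0$ by Lemma 2.2. So $\delta$ is constant, and $A$, $K$ and $R_0$ are $\nabla^0$-parallel. This is (V).

Conversely, (V) gives $A(V,\cdot)=0$ and $\nabla^0A=0$, so $C=0$. Then $V\in N$ by (2.3), and $DK=\nabla^0K=0$. This completes the proof. ∎

**Remark 4.1.** Suppose that $N$ is nondegenerate, as it always is for Riemannian metrics. By Lemma 2.2, types (V) and (VI) are then warped products $\eta+r^2g_F$ with $\eta$ flat and $r$ affine. In type (V), $F$ is locally symmetric. In type (VI), $F$ is any surface whose curvature is nowhere equal to $\eta(dr,dr)$.

## 5. Pseudosymmetric GRW spacetimes

In this section we determine the possible scale factors and fibres.

*Proof of Theorem 1.2.* Put $U=\partial_t$, $\theta=f'/f$ and $k_1=f''/f$. For spatial $X,Y,Z$ we have [12]
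$$R(U,X,Y,U)=-k_1g(X,Y),\qquad R(X,Y,Z,U)=0 .$$
The spatial part of $R$ is $R^\perp=f^2(R_F+f'^2G_F)$. So $N=0$ where $f''\ne0$, while $U\in N$ where $f''=0$. As $N$ has constant rank, $f''$ vanishes either everywhere or nowhere. In the first case Lemma 2.2(3) gives (b) and its converse.

Let $f''$ be nowhere zero. For spatial $X$,
$$0=(\nabla_XR)(U,X,X,U)=4v(X)R(U,X,X,U).$$
So $v=v(U)\,dt$, and $v(U)$ depends only on $t$ because $dv=0$. For such $v$, the components of (1.2) are
$$k_1'=4v(U)k_1,\quad \nabla_UR^\perp=2v(U)R^\perp,\quad (v(U)+\theta)R^\perp=\theta k_1f^4G_F,\quad \nabla^FR_F=0. \tag{5.1}$$
Since $\theta k_1\not\equiv0$, the third equation shows that $F$ has constant curvature $k$, and that $k_2=(f'^2+k)/f^2$ is not identically zero. The second becomes $k_2'=2v(U)k_2$, so $k_2$ is nowhere zero. The first then gives $k_1=ck_2^2$ with $c\ne0$.

The identity $k_2'=2\theta(k_1-k_2)$ now integrates to $1/k_2=c+ef^2$. Here $e\neq0$ because $v\not\equiv0$. This is (a). Conversely, differentiating the equation in (a) gives $k_1=ck_2^2$, and (5.1) follows.

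Finally let $n\ge4$. In case (a) the spacetime is Robertson–Walker with $\mathrm{Ric}(U,U)\neq0$, so it is a perfect fluid. In case (b), $\mathrm{Ric}(U,\cdot)=0$ and $\mathrm{Ric}=\mathrm{Ric}_F+(n-2)a^2g_F$. In (1.1) with $\beta\ne0$, the only timelike eigendirection is $u$. So $M$ is a perfect fluid if and only if this tensor is a nonzero multiple of $g_F$. The multiple is constant by Schur's lemma, and (2.1), applied on $F$, gives $\phi=0$. Hence $F$ is locally symmetric, and $a\ne0$. ∎

**Remark 5.1.** The proof of Statement B in [19] takes the associated vector of (1.2) to be the unit vector of Theorem A, that is, $v=\pm dt$. This never happens.

In case (b), $v(U)=-a/f$ is zero or nonconstant. In case (a), put $y=c+ef^2$. Then $v(U)=\pm1$ gives $y^3+ke^2f^2y=e^2f^4$. This is a nontrivial polynomial equation for the nonconstant function $f$, which is impossible.

**Corollary 5.2.** *Let a pseudosymmetric GRW perfect fluid of dimension $n\ge4$ satisfy Einstein's equations with gravitational constant $\kappa$ and no cosmological constant. Then its pressure $p$ and density $\sigma$ obey*
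$$p=-\frac{n-3}{n-1}\,\sigma-\frac{4c\kappa}{(n-1)^2(n-2)}\,\sigma^2,$$
*where $c=0$ in case (b). In particular, the fluid is neither dust nor radiation.*

*Proof.* Define $k$ by $\mathrm{Ric}_F=(n-2)kg_F$, and $k_2$ as above. The field equations give
$$\kappa\sigma=\tfrac12(n-1)(n-2)k_2,\qquad \kappa p=-(n-2)k_1-\tfrac12(n-2)(n-3)k_2 .$$
In both cases $k_1=ck_2^2$ and $k_2$ is nonconstant. ∎

## 6. Pseudosymmetric perfect fluid spacetimes

We now impose (1.1) on the list of Theorem 1.1.

*Proof of Theorem 1.3.* By Schur's lemma and (2.1), $\beta$ cannot vanish on an open subset of $\{v\ne0\}$. So we may assume $\beta\ne0$. Then the Ricci eigenspaces are $\mathbb Ru$ and $u^\perp$, and $\mathrm{Ric}(\ell,\ell)\ne0$ for every null vector $\ell$. Since $N\subset\ker\mathrm{Ric}$, the nullity is nondegenerate.

If $u\in N$ at a point, then $N=\mathbb Ru$ there, and Lemma 2.2 gives (A). From now on let $u\notin N$. Then $N\subset u^\perp$, and $\alpha=0$ if $N\ne0$.

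Suppose $V\in N$ on an open set. In Lemma 2.2 we have $\phi=0$, so $F$ is locally symmetric. The base is Euclidean, and after scaling $g_F$ we may take $r$ as a Cartesian coordinate. With $m=\dim F-1$, the tensor $\mathrm{Ric}=\mathrm{Ric}_F-m\,g_F$ is parallel on $F$. It has rank one and timelike image. Hence $g_F=-dt^2+g_\Sigma$ with $\mathrm{Ric}_\Sigma=m\,g_\Sigma$, which is (B).

It remains to treat $V\notin N$, where $K$ has one of the three forms of Proposition 3.1.

*Form 2 does not occur.* By (4.2), the Ricci operator is $-3\epsilon L^2$. So $L$ preserves $\mathbb Ru$. Being skew, it kills $u$, and then $u\in N$.

*Form 3 does not occur.* If $s=0$, then (4.3) gives $\mathrm{Ric}(\xi,\xi)=0$ with $\xi$ null, which is impossible. If $s\neq0$, then $\mathrm{Ric}=A$ on $\mathcal H$, and $\partial_t$ is a Ricci eigenvector with eigenvalue $\operatorname{tr}A|_{\mathcal H}$. Also $\alpha\ne0$, since $\operatorname{rank}h\ge2$. As $C$ vanishes on $\mathcal H$,
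$$(\nabla_XA)(Y,Y)=2v(X)A(Y,Y)+2v(Y)A(X,Y)\qquad(X,Y\in\mathcal H).$$
For a unit vector $Y\in\mathcal H\cap u^\perp$, this reads $d\alpha=2\alpha v+2\alpha v(Y)Y^\flat$. That space has dimension at least two, so $v$ vanishes on it and $d\alpha=2\alpha v$.

If $u\parallel\partial_t$, we conclude that $v=0$. Otherwise $u\in\mathcal H$ and $\operatorname{tr}A|_{\mathcal H}=\alpha$, so $A(u,u)=(n-3)\alpha$. Taking $X=Y=u$ gives $u\alpha=4\alpha v(u)$. Hence $v(u)=0$, and again $v=0$. Both conclusions contradict $v\ne0$.

*Form 1.* The Ricci operator is $\epsilon((\operatorname{tr}S)S-S^2)$. So $\tilde S=wS$ has $u$ as an eigenvector, with a simple eigenvalue $\mu_0\neq0$. On $u^\perp$ it has either one eigenvalue, or two whose sum is $\operatorname{tr}\tilde S$. We work where the multiplicities are locally constant. By (4.1),
$$(\nabla_X\tilde S)Y=v(Y)\tilde SX+g(\tilde SX,Y)V. \tag{6.1}$$
So an eigenvalue $\mu$ with unit eigenvector $e$ satisfies $d\mu=\pm2\mu\,v(e)\,e^\flat$. Consequently a multiple eigenvalue is constant, and if it is nonzero, then $v$ vanishes on its eigenspace.

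Suppose there is one spatial eigenvalue $\mu_1$. It is nonzero, so $V\parallel u$. Equation (6.1) gives $\nabla_uu=0$, and $(\mu_0-\mu_1)\nabla_Xu=v(u)\mu_1X$ for $X\perp u$. Theorem A then gives (A).

Suppose there are two, $\mu_1$ and $\mu_2$, with multiplicities $m_1\le m_2$. Then $\mu_0=-(m_1-1)\mu_1-(m_2-1)\mu_2$ is constant, so $v(u)=0$. Since $V\notin\ker S$, we must have
$$m_1=1,\qquad \mu_1\neq0,\qquad \mu_0=-(n-3)\mu_2,\qquad V=v_1e_1\ne0,$$
where $e_1$ is the unit eigenvector of $\mu_1$.

Equation (6.1) now gives $\nabla_{e_1}e_1=0$, and $(\mu_1-\tilde S)\nabla_Xe_1=v_1\tilde SX$ for $X\perp e_1$. It also gives $\nabla_Xu=0$ for $X\perp u$, and $\nabla_uu\parallel e_1$. Therefore $e_1$ is the gradient of a distance function $x$, and both $w$ and $\mu_1$ depend only on $x$. The field $u$ is parallel in each level set. Integrating along $e_1$, we find
$$g=dx^2-f_0^2dt^2+f_2^2g_*,\qquad \frac{f_j'}{f_j}=\frac{v_1\mu_j}{\mu_1-\mu_j}\quad(j=0,2).$$
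Since $\mu_1'=2v_1\mu_1$, each $f_j^2$ is a constant multiple of $1-\mu_j/\mu_1$. With $r=f_2$ we get $f_0^2=a_1+a_2r^2$, where $a_2\ne0$.

By the Gauss equation, $g_*$ has constant curvature $k$. The relation $\mu_0\mu_2=-(n-3)\mu_2^2$ between sectional curvatures becomes
$$\frac{a_2\,r'^2}{a_1+a_2r^2}=(n-3)\,\frac{k-r'^2}{r^2}. \tag{6.2}$$
This forces $k\ne0$. Normalizing $k=\pm1$ and solving for $r'^2$ gives (C).

For the converse, (B) is pseudosymmetric by Lemma 2.2(3), and its Ricci tensor is $m\,dt^2$. The metric (C) is induced on the hypersurface $\rho^2=a_1+a_2r^2$ of the flat space
$$\frac{k\,d\rho^2}{(n-3)a_2}-\rho^2dt^2+k\,dr^2+r^2g_k .$$
Here $\rho^2$ and $r^2$ are quadratic forms in linear coordinates, so the hypersurface is a quadric. On it $w^2$ is proportional to $|(n-3)a_1+(n-2)a_2r^2|$, which is nonconstant.

Equation (6.2) holds and gives $\mu_0=-(n-3)\mu_2\ne0$. So the spatial Ricci eigenvalues agree, and $\mathrm{Ric}\neq0$. In both (B) and (C) the velocity is accelerated, whereas a GRW spacetime has a geodesic timelike Ricci eigenvector. ∎

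## 7. Examples of pseudosymmetric spacetimes

We close with four-dimensional examples.

**Example 7.1.** Let $g=-dt^2+t^2(g_{S^2}+dy^2)$, with $S^2$ the unit sphere. By Theorem 1.2(b), this GRW spacetime is pseudosymmetric, with the timelike form $v=-dt/t$. Its Ricci eigenvalues are $0,\ 3/t^2,\ 3/t^2,\ 2/t^2$. So it is not a perfect fluid, contrary to Statement B.

**Example 7.2.** Let $E\subset\mathbb R^4$ be an ellipsoid that is not a sphere. Then $-dt^2+g_E$ is of type (I), so it is a geodesically complete pseudosymmetric GRW spacetime. By Theorem 1.2 it is not a perfect fluid.

**Example 7.3.** The metric $dx^2+dy^2+2w^2dt\,dz$ with $w=x\cos t+y\sin t>0$ is of type (IV), with $Q=0$ and $\tau=-1$.

**Example 7.4.** For $n=4$ and $k=1$, the metric (C) is the Kohler–Chao solution [8]. For $n=4$ and $l=0$, the metric (B) is the stiff member of the singular static solutions of Misner and Zapolsky [10]. Both classical solutions are therefore pseudosymmetric.
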